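# Graph Topology and the High-Temperature Ordering of Free Energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far the topologies of two graphs fix the order of their free energies at high temperature when the spin interaction is unknown. We derive a formula for the free energy difference whose error bound is uniform in the system size and the number of spin states. It shows that two counts, of two-link paths and of shortest cycles, decide the order whenever neither is tied. Among trees, the chain is the least stable for every interaction whose range is at most $k_BT\ln 2$. For forests, an algorithm resolves all ties. In general no algorithm does: the comparison is undecidable even for subgraphs of the square lattice with maximum degree three.

---

The network underlying a spin system, such as a crystal with defects or the contact map of a protein, is often known much better than its interactions. Choi, Gilson and Shakhnovich [1] expanded the free energy into products of topological counts and energetic coefficients. They proposed that topology can then rank structures at high temperature without knowledge of the energies. Such expansions converge at bounded degree [2], but their coefficients have both signs, so larger counts need not give a lower free energy.

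Rigorous rankings are known in special cases. The star is the most stable tree at every temperature [3]. The chain is not always the least stable [4,5], although it is for several families of interactions [6]. Lovász [7] and Fox and Wei [8] settled the high-temperature comparison of a graph with a set of disjoint links. On the negative side, linear inequalities among subgraph densities are undecidable [9,10], and Chen [11] recently proved the same for comparing two graphs at *all* temperatures. This leaves the high-temperature question open, since a pair that is reversed at low temperature can still be ordered at high temperature.

In this work we treat that question for arbitrary pairs of graphs. We give an explicit rule that settles every pair apart from ties, and we prove that no computable rule settles all ties.

Let $G$ be a simple graph, possibly disconnected, with $N$ nodes and $L$ links. Each node has $M$ states, and $E$ is a real symmetric $M\times M$ energy matrix with range $J=\max E-\min E$. The partition function and free energy are

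$$
Z_G=\sum_{\{s\}}\exp\Big(-\beta\sum_{ij\in G}E_{s(i)s(j)}\Big),\qquad F_G=-\beta^{-1}\ln Z_G. \tag{1}
$$

For graphs with equal $N$ and $L$, we write $G\succeq G'$ if there is a $\theta>0$ such that $F_G\le F_{G'}$ for all $M$, $E$ and $\beta$ with $\beta J\le\theta$. This says that topology alone makes $G$ at least as stable as $G'$ at high temperature.

Put $W_{xy}=e^{-\beta E_{xy}}$, let $\bar W$ be its mean entry, and let $\langle\cdot\rangle$ denote the average over independent uniform spins. For a set of links $S$, define

$$
U=\frac{W}{\bar W}-1,\qquad t(S)=t(S,U)=\Big\langle\prod_{ij\in S}U(s(i),s(j))\Big\rangle. \tag{2}
$$

Then $t$ vanishes on a single link, and

$$
Z_G=M^N\bar W^L\,\Xi_G,\qquad \Xi_G=\sum_{S\subseteq G}t(S). \tag{3}
$$

We treat $U$ as the operator $(Uh)(x)=M^{-1}\sum_yU(x,y)h(y)$, with eigenvalues $\mu_j$. The energetics enter through

$$
f=U1,\qquad a=\langle f^2\rangle,\qquad \operatorname{tr}U^g=\sum_j\mu_j^g,\qquad b_g=\sum_j|\mu_j|^g,
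$$

and through $\delta=\max|U(x,y)|\le e^{\beta J}-1$.

Consider two graphs $G,G'$ on the same nodes, with degrees at most $D$ and no cycle shorter than $g\ge3$. Let $K$ be the number of links present in only one of them. Let $p,p'$ count their two-link paths, and let $c,c'$ count their cycles of length $g$. If $\eta=6D\delta\le1/4$, then (see **Appendix A**)

$$
\beta(F_{G'}-F_G)=(L-L')\ln\bar W+(p-p')\,a+(c-c')\operatorname{tr}U^g+R, \tag{4}
$$

$$
|R|\le K\eta\,\big[10D\,a+2(7D)^{g-1}b_g\big]. \tag{5}
$$

For forests, the terms containing $g$ are omitted. Taking $G'$ without links gives the free energy itself.

The closed formulas of Ref. [1] carry an unspecified $O(\beta^2)$ remainder, which can exceed the terms kept. For even $g$, equation 5 instead bounds the remainder by the same two nonnegative quantities, $a$ and $b_g=\operatorname{tr}U^g$, that appear in equation 4. This gives a rule.

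**I. Two-count rule.** *Let $G,G'$ have equal $N$ and $L$, and let $g$ be the length of the shortest cycle in either. If $p\ne p'$ and $c\ne c'$, then $G\succeq G'$ if and only if $p>p'$, $c>c'$ and $g$ is even. In that case $F_G\le F_{G'}$ whenever*

$$
\eta\le\min\Big\{\frac14,\ \frac{p-p'}{10DK},\ \frac{c-c'}{2(7D)^{g-1}K}\Big\}. \tag{6}
$$

*For forests with $p\neq p'$, $G\succeq G'$ if and only if $p>p'$.*

When $G'$ consists of disjoint links, the rule returns the criterion of Ref. [8] for entrywise small $U$. For general pairs, the window in equation 6 is narrow, but it does not shrink with system size if the count differences are proportional to $K$.

As an application, consider two broken bonds in the bulk of a square, cubic or diamond lattice. In $G$ they meet at a node and lie on a common shortest ring. In $G'$ one of them has been moved far away. Then $K=2$, $p-p'=1$, $c-c'\ge1$, and $g$ is 4 or 6. The bound pair therefore has the lower or equal free energy for every interaction, above a temperature that depends only on $J$ and the lattice type.

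For trees, the degree bound can be dropped (see **Appendix B**).

**II. The chain.** *If $\beta J\le\ln2$, every tree $\mathcal T$ with $\ell\ge3$ leaves satisfies*

$$
\beta(F_{\rm chain}-F_{\mathcal T})\ge\tfrac5{27}(\ell-2)A, \tag{7}
$$

*where the chain has the same number of nodes. The constant $A\ge0$ depends only on $W$, and vanishes only if all rows of $W$ have the same sum.*

Together with Ref. [3], this places every tree between the star and the chain. Some temperature condition is necessary, by Leontovich's example [4,5]. When the row sums are equal, all trees of a given size have the same free energy. This includes the zero-field Ising model, so the strict star–chain inequality stated for it in the arXiv version of Ref. [1] is in fact an equality.

Can the ties be resolved by going to higher order? For forests they can (see **Appendix C**).

**III. Forests.** *There is an algorithm that decides whether $G\succeq G'$ for any two forests with equal $N$ and $L$.*

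The analogous statement at all temperatures follows from Ref. [12]. Here the reason is that a computable number of weighted spin states reproduces every model on the given forests. This fails once a few cycles are allowed (see **Appendix D**).

**IV. Undecidability.** *There is an algorithm that turns any Turing machine into two subgraphs $G,G'$ of the square lattice, with equal $N$ and $L$, degrees at most three, and at most five cycles in each component, such that:*

- *if the machine does not halt, then $G\succeq G'$;*
- *if it halts, there is an energy matrix with entries $\pm1$ for which $F_G>F_{G'}$ at every sufficiently high temperature.*

Thus $G\succeq G'$ is undecidable. It remains so if the threshold temperature may depend on $E$, or if only two-valued energies are allowed. No computable function of the graphs bounds the number of spin states needed for the reversal, since a finite search would then decide halting. The pairs have $p=p'+1$ and $c=c'$, so they lie on the boundary of rule I.

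The mechanism is that a side branch attached to a ring inserts a transfer matrix into a trace. Four branches produce $\operatorname{tr}(X_i^2X_j^2)$, with essentially arbitrary symmetric matrices $X_i$. Such traces describe the correlations of entangled players [13,14], whose optimal performance is uncomputable [15].

In this Letter we have made the topological ranking of free energies rigorous and found its limit. Two counts decide it unless one is tied, forests can always be decided, and the general problem cannot. We have not optimized the constants in equations 5–7, and the graphs in statement IV are disconnected. Whether that statement holds for connected graphs remains open.

# Supplemental Material

## Appendix A: Derivation of Equations 4–6

We combine subgraph estimates of the kind introduced in Refs. [7,8] with the standard inductive form of the cluster expansion.

Let $S$ be connected with $n\ge2$ links. Averaging over a leaf replaces its link by $f$ at the neighboring node. By the Cauchy–Schwarz inequality,

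$$
|t(S)|\le\sqrt a\,\delta^{n-1}\ \text{ if $S$ has a leaf},\qquad |t(S)|\le a\,\delta^{n-2}\ \text{ if it has two}. \tag{S1}
$$

Suppose instead that $S$ has a cycle, and that its shortest cycle has length $m\ge g$. That cycle has no chord. Fix all spins outside it. The average over its own spins is then $\operatorname{tr}(Y_1UY_2U\cdots Y_mU)$, where $Y_i$ is diagonal and collects the other links at the $i$th node. Hölder's inequality for Schatten norms bounds this trace by $b_m\prod_i\|Y_i\|$. Since $|\mu_j|\le\delta$,

$$
|t(S)|\le b_g\,\delta^{n-g}. \tag{S2}
$$

Now let $\Gamma$ be a subgraph of $G$ or $G'$, and let $e$ be one of its links. Sorting the terms of $\Xi_\Gamma$ by the component containing $e$ gives

$$
\frac{\Xi_\Gamma}{\Xi_{\Gamma-e}}=1+z,\qquad z=\sum_{S\ni e}t(S)\,r_S,\qquad r_S=\frac{\Xi_{\Gamma_S}}{\Xi_{\Gamma-e}}. \tag{S3}
$$

Here $S$ is connected with $n\ge2$ links, and $\Gamma_S$ is $\Gamma$ without the links that touch $S$. There are at most $(6D)^{n-1}$ such $S$ of size $n$. This is the standard bound $(\mathrm e\Delta)^{n-1}$ for connected sets through a given vertex [2], applied to the line graph, whose degree is $\Delta<2D$.

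We claim that $|\ln(1+z)|\le2\delta\eta$, and use induction on the number of links of $\Gamma$. Put $\kappa=\mathrm e^{1/48}$, so that $\kappa^3/(1-\kappa/4)<1.43$ and $\kappa^4/(1-\kappa/4)<1.46$. Each $r_S$ is a product of at most $D(n+1)$ one-link ratios for smaller graphs. Hence

$$
|\ln r_S|\le(n+1)\eta^2/3,\qquad r_S\le\kappa^{n+1}.
$$

It follows that

$$
|z|\le\delta\sum_{n\ge2}\eta^{n-1}\kappa^{n+1}\le1.43\,\delta\eta<0.015,
$$

which proves the claim.

Write $z=z_1+z_2$, where $z_1$ collects the trees. Let $p_e\le2D$ and $c_e\le D^{g-1}$ count the two-link paths and $g$-cycles of $\Gamma$ through $e$. These have $t=a$ and $t=\operatorname{tr}U^g$, respectively. Equations S1 and S2 give

$$
|z_1-p_ea|\le2Da(\mathrm e^{\eta^2}-1)+6Da\sum_{n\ge3}\eta^{n-2}\kappa^{n+1}\le9.4\,Da\eta,
$$

$$
|z_2-c_e\operatorname{tr}U^g|\le D^{g-1}b_g\frac{(g+1)\kappa^{g+1}\eta}{12}+(6D)^{g-1}b_g\sum_{n>g}\eta^{n-g}\kappa^{n+1}\le1.5\,(7D)^{g-1}b_g\eta .
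$$

In particular, $|z|\le4.4Da+0.4(7D)^{g-1}b_g$. Since $\delta\le1/24$, we also have $|\ln(1+z)-z|\le z^2\le0.06\,\eta|z|$. Therefore

$$
|\ln(1+z)-p_ea-c_e\operatorname{tr}U^g|\le\eta\,[10Da+2(7D)^{g-1}b_g].
$$

Build $G$ and $G'$ from their common links by adding one link at a time. Summing over these $K$ steps proves equations 4 and 5. For forests, $z_2=0$.

Sufficiency in rule I, with equation 6, follows at once. For necessity, take $M=2$ and $\sigma(x)=\pm1$.

- The choice $U=\epsilon(\sigma(x)+\sigma(y))$ makes equation 4 equal to $(p-p')\epsilon^2+O(\epsilon^3)$.
- The choice $U=\epsilon\,\sigma(x)\sigma(y)$ makes it equal to $(c-c')\epsilon^g+O(\epsilon^{g+1})$.

Both signs of $\epsilon$ are allowed. So $G\succeq G'$ requires $p\ge p'$ and $c\ge c'$, and it requires $c=c'$ if $g$ is odd.

## Appendix B: Derivation of Equation 7

We use the Markov chain lower bound of Csikvári and Lin [5], and show that at high temperature the gain from each extra leaf outweighs all losses.

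Let $\phi>0$ be the top eigenfunction of the operator $W$, with eigenvalue $\lambda$ and $\langle\phi^2\rangle=1$. The transition matrix

$$
P(x,y)=\frac{W_{xy}\phi(y)}{M\lambda\phi(x)}
$$

is reversible with respect to $\phi^2/M$. Let $\mathbb E$ refer to the stationary Markov chain indexed by the tree, and let $d_v$ be the degrees. Multiplying out the probability of a configuration gives $Z_{\mathcal T}=M^N\lambda^L\,\mathbb E\prod_v\phi(s_v)^{d_v-2}$.

Put $\psi=\phi^{-1}/\mathbb E\phi^{-1}$. Since $\sum_v(2-d_v)=2$,

$$
Z_{\mathcal T}=C\;\mathbb E\prod_v\psi(s_v)^{2-d_v},
$$

where $C$ is the same for all trees on $N$ nodes. Define

$$
A=-\mathbb E\ln\psi,\qquad B=-\mathbb E\ln P\psi,\qquad V=\mathbb E(\psi-1)^2.
$$

Then $A\ge0$, with equality only if $\phi$ is constant, that is, if $W$ has equal row sums.

Average over the leaves exactly, and apply Jensen's inequality to the remaining spins. The values $2-d_v$ of the non-leaves sum to $2-\ell$, so

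$$
\ln(Z_{\mathcal T}/C)\ge(\ell-2)A-\ell B. \tag{S4}
$$

Hopf's inequality [16] states that if the entries of a positive matrix differ by a factor of at most $\rho$, then its other eigenvalues have modulus at most $(\rho-1)/(\rho+1)$ times the top one. Here $\rho=2$, so $P$ contracts mean-zero functions by a factor $1/3$ in $L^2$. Since $L\ge3$,

$$
\ln(Z_{\rm chain}/C)=\ln\mathbb E[\psi P^L\psi]\le V/27,\qquad \mathbb E(P\psi-1)^2\le V/9. \tag{S5}
$$

The eigenvalue equation shows that $\psi$, and hence $P\psi$, takes values in $[m,2m]$, where $m=\min\psi\le1$. Write

$$
u-1-\ln u=(u-1)^2h(u),\qquad h(u)=\int_0^1\frac{\tau\,d\tau}{1-\tau+\tau u}.
$$

The function $h$ decreases, $uh(u)$ increases, and $h(1)=1/2$. Thus

$$
A\ge h(2m)V\ge V/4,\qquad B\le h(m)V/9\le2h(2m)V/9\le2A/9.
$$

Equations S4 and S5 now give $\ln(Z_{\mathcal T}/Z_{\rm chain})\ge(21\ell-58)A/27$. For $\ell\ge3$ this implies equation 7.

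## Appendix C: The Decision Procedure for Forests

We compress the spin space by combining Carathéodory's theorem with a finite-dimensional truncation similar to Helton's [17]. In this appendix the states may carry any probability weights $\nu$, and $U$ need not have mean zero.

Suppose that each component of $G$ and $G'$ has at most $k$ links. Let $d$ be the number of rooted trees with at most $k$ links. We claim that any model $(\nu,U)$ with $|U|\le\delta$ can be replaced by a model $(\nu',U')$ such that:

- it has at most $M_0=2d^2+d+1$ states;
- $|U'|\le(d^2+2d)\delta$;
- $t$ is unchanged on all trees with at most $k$ links.

For a rooted tree $\tau$, let $h_\tau(x)$ be the average defining $t(\tau)$ with the root fixed in state $x$. Then $h_\tau=\prod_iUh_{\tau_i}$, where the $\tau_i$ are the subtrees at the children of the root. Let $\mathcal V$ be the span of these at most $d$ functions.

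By Auerbach's lemma in $L^1(\nu)$ and the Hahn–Banach theorem, $\mathcal V$ has a basis $u_i$ with dual functions $\varphi_i$ satisfying

$$
\langle|u_i|\rangle=1,\qquad|\varphi_i|\le1,\qquad\langle\varphi_iu_j\rangle=\delta_{ij}.
$$

Carathéodory's theorem gives weights $\nu'$ on at most $M_0$ of the states that preserve the averages of all $u_i$, $\varphi_iu_j$ and $u_i\,Uu_j$. On those states define

$$
U'(x,y)=\sum_i\big[(Uu_i)(x)\varphi_i(y)+\varphi_i(x)(Uu_i)(y)\big]-\sum_{i,j}\varphi_i(x)\langle u_i\,Uu_j\rangle\varphi_j(y).
$$

This matrix is symmetric and has the stated bound, because $|Uu_i|\le\delta$.

When $U'$ acts on $u_l$ with weights $\nu'$, the first term gives $Uu_l$ and the other two cancel. By induction on $\tau$, every $h_\tau$ keeps its values on the retained states. Its average is also preserved, which proves the claim. In particular, $\Xi_G$ and $\Xi_{G'}$ are unchanged.

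Consider now the following sentence:

> There is $\delta_0>0$ such that $\Xi_G\ge\Xi_{G'}$ for all weights on $M_0$ states and all symmetric $U$ with $|U|\le\delta_0$.

If it is true, the claim gives $G\succeq G'$. If it is false, there are strict violations with arbitrarily small $U$. Approximate their weights by rationals, replicate states to make the weights uniform, and put $\beta E=-\ln(1+U)$. This gives violations with arbitrarily small $\beta J$.

The sentence is therefore equivalent to $G\succeq G'$. It is a first-order sentence about real polynomials, so Tarski's algorithm [18] decides it.

## Appendix D: Proof of Undecidability

We use the following theorem of Ji *et al.* [15]. From a Turing machine one can compute a finite two-player game, with a rational question distribution $\pi(u,u')$ and a winning predicate $V(\alpha,\alpha'|u,u')\in\{0,1\}$. Its entangled value is 1 if the machine halts and at most $1/2$ otherwise. The entangled value is the supremum of the winning probability over finite-dimensional shared states and local measurements.

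**From games to quartic forms.** This step adapts the matrix description of quantum correlations in Refs. [13,14]. For a related undecidability result on trace positivity, see Ref. [19].

Number the questions of both players together as $u=1,\dots,n$. Assign a real symmetric matrix $X_{u\alpha}$, all of one size, to each question and answer. With $\|\cdot\|$ the Frobenius norm, put

$$
\Sigma_u=\sum_\alpha X_{u\alpha}^2,\qquad \omega=\sum_{u,u',\alpha,\alpha'}\pi(u,u')V(\alpha,\alpha'|u,u')\operatorname{tr}(X_{u\alpha}^2X_{u'\alpha'}^2),
$$

$$
Q=\tfrac34\|\Sigma_1\|^2+2n\sum_u\|\Sigma_u-\Sigma_1\|^2-\omega .
$$

Suppose that the machine does not halt. Let $\Sigma=\Sigma_1+\sum_u|\Sigma_u-\Sigma_1|$, using the matrix absolute value. Every $\Sigma-\Sigma_u$ is positive semidefinite. We may assume $\Sigma\ne0$ and restrict to its range.

For each $u$, the positive operators $\Sigma^{-1/2}X_{u\alpha}^2\Sigma^{-1/2}$ sum to at most the identity. Adding the deficit to one of them gives a measurement, which can be made projective by enlarging the space. With the shared state $\sum_{ij}\Sigma_{ij}|i\rangle|j\rangle/\|\Sigma\|$, the players win with probability at least $\omega/\|\Sigma\|^2$. Hence

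$$
\omega\le\tfrac12\Big(\|\Sigma_1\|+\sum_u\|\Sigma_u-\Sigma_1\|\Big)^2\le\tfrac34\|\Sigma_1\|^2+\tfrac32n\sum_u\|\Sigma_u-\Sigma_1\|^2,
$$

and $Q\ge0$ for all matrices.

Suppose that the machine halts. Choose a strategy that wins with probability above $3/4$. Write its state in Schmidt form $\sum_i\Sigma_{ii}|i\rangle|i\rangle$, with $\Sigma$ diagonal and nonnegative and $\|\Sigma\|=1$. Let $\Pi_{u\alpha}$ be its measurement operators, transposed for the second player, and set

$$
X_{u\alpha}=(\Sigma^{1/2}\Pi_{u\alpha}\Sigma^{1/2})^{1/2}.
$$

Then all $\Sigma_u$ equal $\Sigma$, and $\omega$ is the winning probability, so $Q<0$. Replacing these Hermitian matrices by their real representations of twice the size doubles $Q$.

After relabeling the matrices and clearing denominators, we have a computable form

$$
Q=\sum_{1\le i\le j\le r}q_{ij}\operatorname{tr}(X_i^2X_j^2),\qquad q_{ij}\in\mathbb Z, \tag{S6}
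$$

which takes a negative value on real symmetric matrices exactly when the machine halts.

**From quartic forms to graphs.** Put $n_i=27+2i$ and $m_i=14+r-i$. A *bead* of type $i$ is a path of $2m_i$ links, whose midpoint is joined by a stem of $n_i$ links to a node of a 28-cycle. Every bead has $83+2r$ links.

Join four beads of types $i,i,j,j$ end to end into a ring, and call the result $H_{ij}$. It has $k=4(83+2r)$ links, $k-4$ nodes and five cycles. Its nodes of degree three divide it into twelve *wires*: four arcs, four stems and four loops. Each wire has at least 28 links.

The graph $H_{ij}$ embeds in the square lattice. Draw the ring as a square of side $m_i+m_j$, the stems straight outward, and the loops as $7\times7$ squares.

Let $U^m(x,y)$ be the kernel of the $m$th power of $U$, and define

$$
v(x)=U^{28}(x,x),\qquad X_i(U)=U^{m_i}\operatorname{diag}(U^{n_i}v)\,U^{m_i}.
$$

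These operators are real symmetric, and $t(H_{ij})=\operatorname{tr}\big(X_i(U)^2X_j(U)^2\big)$. With $C_k$ the cycle of length $k$, we get

$$
\Phi(U):=t(C_k)+\sum_{i\le j}q_{ij}\,t(H_{ij})=b_k+Q(X(U)). \tag{S7}
$$

For a graph $H$, introduce the usual linked-cluster weight

$$
w(H)=\sum_{H'\subseteq H}(-1)^{|H\setminus H'|}\ln\Xi_{H'},
$$

where $H'$ runs over the subsets of links and keeps all nodes of $H$. For the two-link path $P_2$, we have $w(P_2)=\ln(1+a)$.

Expand $w(P_2)+w(C_k)+\sum q_{ij}w(H_{ij})$ into terms $\pm\ln\Xi_{H'}$, with multiplicity. Let $G$ be the disjoint union of the graphs with a plus sign, and $G'$ that of the graphs with a minus sign.

The alternating sum over $H'$ annihilates the count of any subgraph with fewer links than $H$. So $G$ and $G'$ have equal $N$ and $L$, with $p=p'+1$ and equally many 28-cycles. They have the structure required in statement IV, and

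$$
\ln(Z_G/Z_{G'})=\ln(1+a)+w(C_k)+\sum_{i\le j}q_{ij}\,w(H_{ij}). \tag{S8}
$$

**A uniform error bound.** We show that, for $H=C_k$ or $H_{ij}$ and all sufficiently small $\delta$,

$$
|w(H)-t(H)|\le C\delta\,(a+b_k). \tag{S9}
$$

Both $C$ and the threshold on $\delta$ depend only on $H$, and not on $M$ or $U$.

Treat the numbers $t(S)$, for connected $S\subseteq H$ with at least two links, as independent variables. Then $\Xi_H$ is a polynomial in them with constant term 1. The polynomial $\Xi_{H'}$ is obtained from it by setting the variables with $S\not\subseteq H'$ to zero.

Consequently $w(H)$ is a power series that converges absolutely when all variables have modulus at most some $\rho_0\in(0,1]$. The alternating sum retains only monomials whose factors together cover all links of $H$. The linear part is $t(H)$.

From any other monomial, select between 2 and $k$ factors that still cover $H$. Bound the unselected factors by $\rho_0$, which is valid when $\delta^2\le\rho_0$. By absolute convergence, it suffices to bound every selected product $\Pi$ by $\delta(a+b_k)$.

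Put $s=\max_j|\mu_j|\le\delta\le1$, so that $s^k\le b_k\le\delta^k$. We distinguish cases by the total number of leaves in the selected factors.

*At least two leaves.* Equation S1 gives $|\Pi|\le a\delta$. For $H=C_k$, the only other possibility is that every factor is $C_k$, and then $|\Pi|\le b_k^2\le\delta b_k$. From now on, $H=H_{ij}$.

*Exactly one leaf.* A partial wire ends in a leaf. So the factors consist of whole wires, apart from at most one partial wire, and every wire occurs whole in some factor. A whole wire of $m$ links contributes a kernel bounded by

$$
|U^m(x,y)|\le\delta^2s^{m-2}\le s^{m-2}.
$$

The segment ending at the leaf, if it has $m$ links, contributes at most $\langle|U^{m-1}f|\rangle\le s^{m-1}\sqrt a$. Multiplying over the twelve wires, and using $k\ge50$,

$$
|\Pi|\le\sqrt a\,s^{k-24}\le\tfrac12\big(sa+s^{2k-49}\big)\le\delta(a+b_k).
$$

*No leaves.* All factors are unions of whole wires. Since $H$ is connected, two of them share a node. Each uses at least two of the at most three links there, so they share a link, and hence a wire. This wire is counted twice, giving

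$$
|\Pi|\le s^{k-24}s^{26}\le\delta b_k.
$$

This proves equation S9. Together with equations S7 and S8, it gives, uniformly in $M$,

$$
\ln(Z_G/Z_{G'})=\ln(1+a)+\Phi(U)+O\big(\delta(a+b_k)\big). \tag{S10}
$$

If the machine does not halt, then $\Phi(U)\ge b_k$. Since $\ln(1+a)\ge a/2$, equation S10 is nonnegative for small $\delta$. Thus $G\succeq G'$.

**The reversing interaction.** Suppose that the machine halts, and choose real symmetric $n'\times n'$ matrices $X_i^*$ with $Q(X^*)<0$. We first realize them by a matrix $U_0$ with zero row sums.

The Vandermonde system

$$
\sum_{l=1}^r l^{\,n_i}B_l=X_i^*\qquad(i=1,\dots,r)
$$

has a solution in symmetric matrices $B_l$. By a small perturbation preserving $Q<0$, we may assume that every $\operatorname{tr}B_l\neq0$. Put $\theta_l=l\,\operatorname{sgn}(\operatorname{tr}B_l)$ and $Y_l=B_l/\sqrt{|\operatorname{tr}B_l|}$. Since $n_i$ is odd,

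$$
\sum_l\theta_l^{\,n_i}(\operatorname{tr}Y_l)\,Y_l=X_i^*. \tag{S11}
$$

Let $\mathcal S$ be the symmetric 3-tensor on $\mathbb R^{n'+r}$ with $\mathcal S_{\alpha,\alpha',n'+l}=(Y_l)_{\alpha\alpha'}$ for $\alpha,\alpha'\le n'$. All entries not obtained from these by permuting indices are zero. There is a finite list of vectors $\xi_x$ with

$$
\langle\xi\rangle=0,\qquad\langle\xi\xi^{\mathsf T}\rangle=I,\qquad\langle\xi^{\otimes3}\rangle=\gamma\mathcal S,\quad\gamma>0.
$$

To construct it, write $\mathcal S$ as a sum of cubes $u^{\otimes3}$, and list $2u,-u,-u$ for each cube. Append pairs of opposite vectors until the second moment is a multiple of $I$; these do not affect the odd moment sums. Then rescale.

Use this list as the spin states, and set

$$
U_0(x,y)=\xi_x^{\mathsf T}\Lambda\xi_y,\qquad\Lambda=I_{n'}\oplus\operatorname{diag}(\theta_l).
$$

The rows of $U_0$ sum to zero. It acts as $\Lambda$ on the coordinate functions of $\xi$, and as zero on their orthogonal complement.

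We have $v(x)=\xi_x^{\mathsf T}\Lambda^{28}\xi_x$. Thus $\langle v\xi\rangle$ has entries $\gamma\operatorname{tr}Y_l$ in the positions $n'+l$, and zeros elsewhere. It follows that

$$
U_0^{n_i}v=\gamma\sum_l\theta_l^{\,n_i}(\operatorname{tr}Y_l)\,\xi^{(n'+l)}.
$$

Applying the third moment once more, and using equation S11, gives $X_i(U_0)=\gamma^2X_i^*\oplus0$. Hence $Q(X(U_0))<0$.

Next, add states with zero rows and columns, so that the old states form a fraction $\epsilon$ of the total. This multiplies $t(C_k)$ by $\epsilon^k$ and each $t(H_{ij})$ by $\epsilon^{k-4}$. For small $\epsilon$ we obtain $\Phi(U_0)<0$. By homogeneity and continuity, we may take the entries of $U_0$ to be rational and in $[-1,1]$, still with zero row sums.

Finally, we make the interaction two-valued. Choose an integer $d$ and functions $\chi_{xy}=\chi_{yx}:\mathbb Z_d\to\{\pm1\}$ with means $U_0(x,y)$. Let $\rho$ be a uniformly random symmetric $m\times m$ matrix over $\mathbb Z_d$. On states $(x,\alpha,u)$, with $1\le\alpha\le m$ and $u\in\mathbb Z_d$, define

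$$
\chi\big((x,\alpha,u),(y,\alpha',u')\big)=\chi_{xy}(\rho_{\alpha\alpha'}+u+u').
$$

This matrix is symmetric. Averaging over $u'$ and then $y$ shows that its rows sum to zero exactly.

When the nodes of a simple graph receive distinct labels $\alpha$, the entries of $\rho$ on its links are independent and uniform. The expectation of $t(H,\chi)$ therefore tends to $t(H,U_0)$ as $m\to\infty$. Since $\Phi$ is linear in these quantities, some choice of $m$ and $\rho$ has $\Phi(\chi)<0$.

Take $E=-\chi$. Then $U=\chi\tanh\beta$ and $a=0$, so equation S10 becomes

$$
\ln(Z_G/Z_{G'})=\Phi(\chi)\tanh^k\beta+O(\beta^{k+1}).
$$

This is negative for all sufficiently small $\beta>0$, which completes the proof of statement IV.
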